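# Maps of the circle into 3-space that are not isotopically realizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Isotopic Realization Problem for 1-manifolds in 3-space. There is a locally flat immersion $S^1\to\mathbb R^3$, with a single double point, that is not the end of any homotopy through injective maps. The example is an infinite stack of Whitehead string links. The proof gives a partial analogue, for wild links up to non-ambient isotopy, of the finiteness of prime factorization for 2-string links.

## 1. Introduction

Let $\Theta$ be a compact 1-manifold. A map $f:\Theta\to S^3$ is *realizable by isotopy* if there is a homotopy $h_t$ with $h_1=f$ and $h_t$ injective for all $t<1$. The embeddings $h_t$ may be wild. The map is *realizable by pseudo-isotopy* if one can moreover take $h_t=\Phi_t\circ h_0$, where $\Phi_t$ is a homotopy of $S^3$ that starts at the identity and consists of homeomorphisms for $t<1$.

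Every such $f$ is a uniform limit of embeddings. The question is whether it can be approached continuously.

**Isotopic Realization Problem** ([MR, Problem 1.1], [M2, §1.2]). *Is every map of a compact 1-manifold into 3-space realizable by isotopy?*

### What was known

Ščepin and Akhmet'ev posed the problem in general dimensions; see [M1].

- Every map of a compact $n$-polyhedron into a PL $m$-manifold with $m>2n$ is realizable by pseudo-isotopy, provided $(n,m)\ne(1,3)$ (Melikhov [M1]).
- For $n\ge3$, Melikhov found locally flat immersions $S^n\to\mathbb R^{2n}$ that are limits of embeddings but are not realizable by isotopy; see [MR, §1.2].
- For $(n,m)=(1,3)$, a counterexample was claimed in [M1, Example 1.3], but its proof is erroneous [MR, §1.2].
- Melikhov and Repovš proposed an infinite sum of Whitehead string links as a counterexample. They proved that it is not realizable by *piecewise linear* isotopy [MR, Proposition 1.2]. They also showed that their invariant is unbounded on the approximations to a single wild link, so the argument does not extend.
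- Melikhov extended finite type invariants of PL isotopy to wild links in 2024, and listed the problem as open [M2].

### Results

Links called *topological* are injective continuous maps, and an *isotopy* of them is a homotopy through such maps. String links and submanifolds are smooth, possibly with corners, and are triangulated when needed. All string links are pure and have two strands.

Let $L_1,L_2,\dots$ be string links and put $\theta_k=1-2^{-k}$. In $B=D^2\times[0,2]$, place $L_k$ in $D^2\times[\theta_{k-1},\theta_k]$ and two straight strands in $D^2\times[1,2]$. Now apply the map $(w,\theta)\mapsto(|1-\theta|w,\theta)$. We obtain two arcs running from the bottom of $B$ to its top and meeting only at $(0,1)$. Call them the *pinched stack*.

For a string link $L$, let $E(L)$ be its exterior and $P$ the two-holed disk at the bottom of $E(L)$. The *torsion* $\tau(L)$ is the order of $H_1(E(L),P;\mathbb Q[x_1^{\pm1},x_2^{\pm1}])$; compare [KLW]. Call $L$ *mixed* if $\tau(L)$ is not of the form $a(x_1)b(x_2)$. The Whitehead string link is mixed (Lemma 4).

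**Theorem A.** *Suppose infinitely many $L_k$ are mixed. Embed $B$ smoothly in $S^3$. Let $f:\Theta\to S^3$ carry two disjoint arcs $\alpha_1,\alpha_2\subset\Theta$ homeomorphically onto the two arcs of the pinched stack.*

*(a) Suppose $\Theta$ is closed and $f$ embeds $\Theta\setminus\operatorname{int}(\alpha_1\cup\alpha_2)$ smoothly and properly in $S^3\setminus\operatorname{int}B$. Then $f$ is not realizable by isotopy.*

*(b) For any $\Theta$, and whatever $f$ does elsewhere, $f$ is not realizable by pseudo-isotopy.*

**Corollary.** *The Isotopic Realization Problem has a negative answer. There are locally flat topological immersions $S^1\to\mathbb R^3$ and $S^1\sqcup S^1\to\mathbb R^3$, each with one double point, that are not realizable by isotopy. If $\Theta$ has a closed component, the non-realizable maps $\Theta\to S^3$ are dense.*

This also answers [M1, Question I] in the case left open there, that of 1-manifolds in $\mathbb R^3$. When $\Theta$ consists only of arcs with free ends, as in the original form of the Melikhov–Repovš candidate, part (b) excludes pseudo-isotopy. We do not decide the non-ambient question for those $\Theta$.

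Theorem B resembles the theorem of Blair, Burke and Koytcheff [BBK]: decomposing disks cut a 2-string link into finitely many, essentially unique, primes. Consequently no string link has all partial products of an infinite word in primes as left factors. Their finiteness argument needs a compact exterior, and an isotopy can create new primes, namely local knots. We show that finiteness survives for the mixed primes.

Let $e_1,e_2\subset D^2$ be small disks around the endpoints of the strands. Form an orientable handlebody $V$ by attaching to $B$ two 1-handles $T_1,T_2$, with $T_j$ attached along $e_j\times\{0,2\}$. Put
$$P=(D^2\setminus\operatorname{int}(e_1\cup e_2))\times\{0\},\qquad m_j=\partial e_j\times\{0\}.$$
Call a topological link $\Lambda=K_1\cup K_2\subset\operatorname{int}V$ *basic* if $K_j$ runs algebraically once through $T_j$ and zero times through the other handle. A string link $L$ is a *left factor* of $\Lambda$ if $V\setminus\Lambda$ contains a smooth copy of $E(L)$ with bottom $P$ and meridians $m_1,m_2$.

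**Theorem B.** *For each isotopy class of basic topological links in $\operatorname{int}V$ there is a constant $c$ with the following property. If a product $L_1\cdots L_k$ is a left factor of some member of the class, then at most $c$ of the $L_i$ are mixed.*

The method has a by-product. Rolfsen [R] obtained invariants of PL isotopy by localizing Alexander modules at one-variable polynomials. We obtain a topological counterpart.

**Theorem C.** *If two tame 2-component links of linking number zero are topologically isotopic, then their Alexander modules become isomorphic over $\mathbb Q(x_1)\otimes_{\mathbb Q}\mathbb Q(x_2)$.*

The multivariable Alexander invariants of wild links in [M2] take values in a full power series ring. There every $\tau(L)$ is invertible, so divisibility says nothing. The new step is to complete in $x_1$ only near $K_1$, and in $x_2$ only near $K_2$. The invariant then lies in the *algebraic* tensor product of two power series rings, where mixed polynomials are not invertible.

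## 2. Algebraic preliminaries

Homology has rational coefficients unless others are shown. All short exact sequences of chain complexes below split in each degree, so they can be treated as mapping cone sequences. Put
$$A=\mathbb Q[x_1^{\pm1},x_2^{\pm1}],\qquad A_i=\mathbb Q[x_i^{\pm1}],\qquad \hat A_i=\mathbb Q[[x_i-1]],$$
$$R=\hat A_1\otimes_{\mathbb Q}\hat A_2,\qquad S=\mathbb Q(x_1)\otimes_{\mathbb Q}\mathbb Q(x_2),\qquad R'=\mathbb Q((x_1-1))\otimes_{\mathbb Q}\mathbb Q((x_2-1)).$$

The ring $R$ contains $A$ and embeds in $\mathbb Q[[x_1-1,x_2-1]]$, so it is a domain. Let $\mathfrak m$ be the kernel of the map $R\to\mathbb Q$ that sets $x_1=x_2=1$.

The ring $S$ is a localization of $\mathbb Q(x_1)[x_2]$, hence a principal ideal domain. For $0\ne p\in A$, let $\nu(p)$ be the number of prime factors of $p$ in $S$, counted with multiplicity. Then $\nu(pq)=\nu(p)+\nu(q)$, and $\nu(p)=0$ exactly when $p=a(x_1)b(x_2)$.

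**Lemma 1.** *$R'$ is a free $S$-module with a basis containing $1$. If $0\ne d\in R$, then $\nu$ is bounded on the set of $p\in A$ that divide $d$ in $R$.*

*Proof.* For each $i$, choose a basis of $\mathbb Q((x_i-1))$ over $\mathbb Q(x_i)$ containing $1$. The tensor products of these elements form an $S$-basis of $R'$. Fix a nonzero coordinate $s\in S$ of $d\in R\subset R'$. If $p$ divides $d$ in $R$, then $p$ divides $s$ in $S$. ∎

Call a chain complex over a domain *short* if it is homotopy equivalent to a complex of finitely generated free modules concentrated in degrees 2 and 1. Call it *square* if the two ranks are also equal. The determinant of a square complex generates the zeroth Fitting ideal of its $H_1$. It is therefore determined by $H_1$ up to a unit; we write $\doteq$ for equality up to units.

If $0\to C'\to C\to C''\to0$ is exact and $C',C''$ are square, the mapping cone construction gives a block triangular matrix for $C$. Thus $C$ is square and
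$$\det C\doteq\det C'\cdot\det C''.\tag{1}$$

**Lemma 2.** *Let $Y$ be a compact connected orientable 3-manifold with nonempty boundary. Let $G\subset Y$ be a nonempty compact subpolyhedron with $H_2(G)=0$. Then the chain complex of $(Y,G)$, twisted over $A$ by any $\mathbb Z^2$-cover, is short.*

*Proof.* Collapse 3-simplices not in $G$ through free faces not in $G$, for as long as possible. Any remaining 3-simplices outside $G$ would form a nonzero relative 3-cycle. But $H_3(Y,G)=0$, because $H_3(Y)=H_2(G)=0$. So none remain. Now cancel the vertices outside $G$ against the edges of a forest joining them to $G$. ∎

For a complex $C$ of free $A_i$-modules of any rank, put $z=x_i-1$ and $\hat C=\varprojlim C/z^nC$. Completion is additive, so it preserves chain homotopies and degreewise split exact sequences. In particular, if $C$ is homotopy equivalent to a finite free complex, then
$$C\otimes_{A_i}\hat A_i\longrightarrow\hat C\quad\text{is a homotopy equivalence.}\tag{2}$$

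**Lemma 3.** *$\hat C$ is homotopy equivalent over $\hat A_i$ to a complex whose underlying graded module is $H_*(C/zC)[[z]]$.*

*Proof.* A choice of bases identifies $\hat C$ with $(C/zC)[[z]]$ as a graded module. Split the complex of vector spaces $C/zC$ as $H\oplus F\oplus\partial F$, where $H$ represents its homology and $\partial$ is injective on $F$. The map
$$H[[z]]\oplus F[[z]]\oplus F[[z]]\to\hat C,\qquad (h,a,b)\mapsto h+a+\partial b,$$
is an isomorphism modulo $z$, hence an isomorphism. The images of the last two summands form a contractible subcomplex. It is a direct summand in each degree, and the quotient is $H[[z]]$. ∎

## 3. The torsion of a string link

Let $E=E(L)$. The inclusion $P\subset E$ is an integral homology equivalence, so the meridians define a $\mathbb Z^2$-cover of $E$. By Lemma 2 and $\chi(E,P)=0$, the complex $C(E,P;A)$ is square. Its determinant is $\tau(L)$, and $\tau(L)(1,1)\ne0$.

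Cutting a product $LL'$ along its decomposing disk and applying (1) gives
$$\tau(LL')\doteq\tau(L)\tau(L').\tag{3}$$
Braids have torsion $1$.

**Lemma 4.** *If $L$ has linking number zero and its closure has nonzero two-variable Alexander polynomial, then $L$ is mixed.*

The Whitehead link has Alexander polynomial $(x_1-1)(x_2-1)$. So the lemma applies to every string link whose closure is the Whitehead link.

*Proof.* Suppose $\tau(L)=a(x_1)b(x_2)$. Let $S_0$ be obtained from $A$ by inverting all one-variable polynomials that do not vanish at $1$. This is a unique factorization domain, invariant under $x_i\mapsto x_i^{-1}$, in which $\tau(L)$ is a unit. So $(E,P)$ is acyclic over $S_0$. By Poincaré–Lefschetz duality, so is $(E,P')$, where $P'$ is the top of $E$.

Take a base point on the outer boundary of $P$, and join it vertically to $P'$. Regard $m_1,m_2$ as the standard generators of $\pi_1P$, and let $m_1',m_2'$ be their copies in $P'$. In $\pi=\pi_1E$ we have
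$$m_1'm_2'=m_1m_2,\qquad m_i'=\lambda_im_i\lambda_i^{-1}.$$
Since the linking number is zero, the longitudes $\lambda_i$ can be chosen null-homologous.

Consider crossed homomorphisms $\delta:\pi\to S_0$, where $m_i$ acts by $x_i$. By acyclicity, the values $\delta(m_1),\delta(m_2)$ can be prescribed arbitrarily and determine $\delta$. The same holds for $\delta(m_1'),\delta(m_2')$. Moreover,
$$\delta(m_i')=\delta(m_i)+(1-x_i)\delta(\lambda_i).\tag{4}$$

Put $\omega(\delta)=(1-x_2)\delta(m_1)-(1-x_1)\delta(m_2)$, and define $\omega'$ in the same way using the $m_i'$. Let $\delta_0$ be the principal crossed homomorphism with $\delta_0(m_i)=1-x_i$. Since $1-x_1$ and $1-x_2$ have no common factor, every linear form vanishing on $\delta_0$ is a multiple of $\omega$. Likewise it is a multiple of $\omega'$.

It follows that $\delta(\lambda_i)=c_i\,\omega(\delta)$ for some $c_i\in S_0$, and that $\omega'=g\omega$ for a unit $g\in S_0$. By (4),
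$$g=1+(1-x_1)(1-x_2)(c_1-c_2).$$
A unit of $S_0$ has the form $u(x_1)v(x_2)$. Since $g(x_1,1)=g(1,x_2)=1$, we get $g=1$, and so $c_1=c_2$. Applying $\delta$ to $m_1'm_2'=m_1m_2$ now gives $(1-x_1x_2)c_1=0$. Hence $c_1=c_2=0$.

By (4), every $\delta$ descends to the quotient of $\pi$ by the relations $m_i'=m_i$, which is the group of the closure. The crossed homomorphisms have rank two, and the principal ones have rank one. So the closure has nonzero first cohomology over $\mathbb Q(x_1,x_2)$, and its Alexander polynomial vanishes. This is a contradiction. ∎

## 4. A chain complex for wild links

In this section $V$ denotes either $S^3$ or any compact connected 3-submanifold of $S^3$. Let $\Lambda=K_1\cup K_2\subset\operatorname{int}V$ be a topological link with linking number zero. Put $U=V\setminus\Lambda$, and let $G\subset U$ be a compact subpolyhedron, possibly empty.

The classes $\xi_i=\operatorname{lk}(\,\cdot\,,K_i)$ define a $\mathbb Z^2$-cover of $U$. For $Y\subset U$, let $C(Y)$ be the rational singular chain complex of the preimage of $Y$. It is a complex of free $A$-modules.

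We use duality in the form $H_q(M,M\setminus K)\cong H^{3-q}(K)$, where $K$ is a topological knot or link in the interior of an oriented 3-manifold $M$.

### The definition

Call $N=N_1\sqcup N_2\subset\operatorname{int}V\setminus G$ *admissible* if, for each $i$:

- $N_i$ is a compact connected 3-manifold with connected boundary, and $K_i\subset\operatorname{int}N_i$;
- $[K_i]\ne0$ in $H_1(N_i)$;
- $\xi_j$ vanishes on $N_i$ for $j\ne i$.

There are arbitrarily small admissible $N$. Indeed, a circle is an absolute neighborhood retract. So a small compact connected manifold neighborhood $N_i$ retracts to $K_i$, by a map homotopic to the inclusion in $S^3\setminus K_j$. Since $\operatorname{lk}(K_1,K_2)=0$, this gives the last two conditions. By duality $N_i\setminus K_i$ is connected, so we can make $\partial N_i$ connected by drilling along arcs that miss $K_i$.

Put $U_i=N_i\setminus K_i$ and $Z=V\setminus\operatorname{int}N$. The manifold $Z$ is connected.

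For $Y\subset U_i$, let $C^{(i)}(Y)$ be the chain complex of the infinite cyclic cover defined by $\xi_i$. A trivialization of the $\xi_j$-cover over $N_i$ gives
$$C(Y)=C^{(i)}(Y)\otimes_{A_i}A.$$
The trivialization is unique up to a deck transformation, and the choice will not matter. Set
$$D_i=\hat C^{(i)}(U_i)\otimes_{\hat A_i}R.$$
Define $\mathcal C_N(G)$ to be the pushout of
$$C(U,G)\otimes_AR\ \longleftarrow\ \bigoplus_i C(U_i)\otimes_AR\ \longrightarrow\ \bigoplus_iD_i.$$
In words, chains in $U_i$ are allowed to be power series in $x_i-1$.

Three properties follow directly from the definition. First, there is an exact sequence
$$0\to D_1\oplus D_2\to\mathcal C_N(G)\to C(U,G\cup U_1\cup U_2)\otimes_AR\to0.\tag{5}$$
Second, if $G\subset G'$ and $G'$ also misses $N$, there is an exact sequence
$$0\to C(G',G)\otimes_AR\to\mathcal C_N(G)\to\mathcal C_N(G')\to0.\tag{6}$$
Third,
$$\mathcal C_N(G)\otimes_RR/\mathfrak m\ \text{ is the untwisted singular chain complex of }(U,G).\tag{7}$$

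### Finiteness and invariance

**Proposition 5.** *The mapping cone of $C(Z,G)\otimes_AR\to\mathcal C_N(G)$ is homotopy equivalent to a finitely generated free $R$-module placed in degree 2. This module is zero if $N$ is a tubular neighborhood of a tame link.*

*Proof.* Duality identifies $H_q(N_i,\partial N_i)\to H_q(N_i,U_i)$ with the restriction $H^{3-q}(N_i)\to H^{3-q}(K_i)$. This map is bijective for $q=3$. It is surjective for $q=2$, because $[K_i]\ne0$. Both groups vanish for $q\le1$, because $N_i\subset S^3$ has connected boundary. By the exact sequence of the triple, $H_*(U_i,\partial N_i)$ is finite-dimensional and concentrated in degree 2. It is zero in the tubular case.

Now map the sequence
$$0\to C(\partial N)\otimes R\to C(Z,G)\otimes R\to C(Z,G\cup\partial N)\otimes R\to0$$
into (5). The right-hand map is a homotopy equivalence by excision. By (2), the cone of the left-hand map is homotopy equivalent to $\bigoplus_i\hat C^{(i)}(U_i,\partial N_i)\otimes_{\hat A_i}R$. Lemma 3 finishes the proof. ∎

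**Proposition 6.** *Up to isomorphism, the $R$-module $H_1(\mathcal C_N(G))$ is independent of $N$. It is invariant under isotopy of $\Lambda$ in $\operatorname{int}V\setminus G$.*

*Proof. Independence of $N$.* It suffices to compare $N$ with an admissible $N'\subset\operatorname{int}N$. Use primes for the objects attached to $N'$. There is a natural map $\mathcal C_{N'}(G)\to\mathcal C_N(G)$.

Filter each side first by $D_1'\oplus D_2'$, then by the subcomplex of chains in $U_1\cup U_2$, and then by the whole complex. The map is the identity on the first and third quotients. On the middle quotient it is the sum of the maps
$$C^{(i)}(U_i,U_i')\otimes_{A_i}R\to\hat C^{(i)}(U_i,U_i')\otimes_{\hat A_i}R.$$
By excision, $C^{(i)}(U_i,U_i')$ is homotopy equivalent to the complex of the compact pair $(N_i\setminus\operatorname{int}N_i',\partial N_i')$. So these maps are homotopy equivalences by (2).

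*Isotopy invariance.* Let $\Lambda_t=K_{1,t}\cup K_{2,t}$ be an isotopy, extended constantly to all $t\in\mathbb R$. We show that the module is locally constant in $t$.

Fix $t_0$ and an $N$ admissible for $\Lambda_{t_0}$. Choose an open interval $J\ni t_0$ such that $K_{i,t}\subset\operatorname{int}N_i$ for all $t\in J$. Then $N$ is admissible for all these $\Lambda_t$. Let $\Gamma_i\subset S^3\times J$ be the track of $K_{i,t}$. It is a closed subset homeomorphic to $S^1\times J$.

We recall the standard fact that each slice inclusion
$$S^3\setminus K_{i,t}\ \hookrightarrow\ (S^3\times J)\setminus\Gamma_i\tag{8}$$
is a homology equivalence; compare [S]. With integer coefficients, duality gives
$$H_q(S^3\times J,(S^3\times J)\setminus\Gamma_i)\cong H_c^{4-q}(\Gamma_i),$$
and $H_c^1(S^3\times J)\to H_c^1(\Gamma_i)$ is an isomorphism. So the target of (8) is a homology circle. Extend the track to a level-preserving map $D^2\times J\to S^3\times J$. Intersection number with this map is a class $\xi_i$ on the target of (8) that restricts to linking number on every slice. Hence (8) is an isomorphism on $H_1$, which proves the fact.

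By excision and the five lemma, the inclusion of $U_{i,t}=N_i\setminus K_{i,t}$ into $U_i^J=(N_i\times J)\setminus\Gamma_i$ is also a homology equivalence.

Form a pushout $\mathcal C^J$ exactly as before, using $(V\times J)\setminus(\Gamma_1\cup\Gamma_2)$, $G\times J$ and $U_i^J$ in place of $U$, $G$ and $U_i$. This is possible because $\xi_j$ vanishes on $N_i\times J$ for $j\ne i$. For each $t\in J$, the slice inclusion maps the sequence (5) for $\Lambda_t$ to the corresponding sequence for $\mathcal C^J$.

On the left-hand terms this map is an equivalence, because $\hat C^{(i)}(U_i^J,U_{i,t})$ is contractible by Lemma 3. On the right-hand terms, excision reduces it to the inclusion of a slice in $(Z,G\cup\partial N)\times J$, which is also an equivalence. So the module of every $\Lambda_t$, $t\in J$, is isomorphic to $H_1(\mathcal C^J)$. ∎

*Proof of Theorem C.* Take $V=S^3$, $G=\varnothing$ and $N$ tubular, so that $Z$ is the link exterior. The ring $R'$ is a localization of $R$ and is free over $S$. By Proposition 5,
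$$H_1(\mathcal C_N(\varnothing))\otimes_RR'\cong H_1(Z;S)\otimes_SR'.$$
By Proposition 6, this module is an isotopy invariant. Fitting ideals commute with base change, and Lemma 1 gives $IR'\cap S=I$ for every ideal $I\subset S$. So all Fitting ideals of $H_1(Z;S)$ are isotopy invariants. They determine the module, since $S$ is a principal ideal domain. ∎

## 5. Proof of Theorem B

Return to the genus two handlebody $V$, and let $\Lambda\subset\operatorname{int}V$ be basic. Embed $V$ in $S^3$, and orient the components so that $\xi_i(m_i)=1$. Since $m_j$ bounds a cocore of $T_j$, we have $\xi_i(m_j)=0$ for $i\ne j$.

Changing the embedding by a crossing change between $T_1$ and $T_2$ changes $\operatorname{lk}(K_1,K_2)$ by $1$, with either sign available. So we may choose the embedding to make this linking number zero. It is then zero throughout the isotopy class, and Section 4 applies.

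**Proposition 7.** *Let $G$ be $P$, or the exterior of a left factor of $\Lambda$. Then $\mathcal C_N(G)$ is square. Moreover $d(\Lambda):=\det\mathcal C_N(P)$ is nonzero.*

*Proof.* In both cases $H_2(G)=0$ and $\chi(G)=-1$. By Lemma 2, $C(Z,G)$ is short. By Proposition 5, $\mathcal C_N(G)$ is obtained from $C(Z,G)\otimes R$, up to homotopy, by adding finitely many generators in degree 2. So it is short too.

By (7), its Euler characteristic is $\chi(U)-\chi(G)$. Duality gives $\chi(V,U)=0$, so $\chi(U)=\chi(V)=-1$. Hence the complex is square.

Let $M=H_1(\mathcal C_N(P))$. This is the cokernel of a square matrix with determinant $d(\Lambda)$. It suffices to find a nonzero element of $R$ that kills $M$.

By (7), $M/\mathfrak mM\cong H_1(U,P)$. Consider the exact sequence
$$\mathbb Q^2\cong H_2(V,U)\to H_1(U)\to H_1(V)\to0.$$
The classes $m_1,m_2$ die in $H_1(V)$, and $\xi_1,\xi_2$ show that they are independent in $H_1(U)$. So they span the kernel. Therefore
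$$M/\mathfrak mM\cong H_1(V),$$
which has basis $[K_1],[K_2]$.

Choose a smooth knot homotopic to $K_i$ in $\operatorname{int}N_i$, and a Seifert surface $\Sigma_i$ for it transverse to $\partial N_i$. The 1-cycle $\ell_i=\Sigma_i\cap\partial N_i$, suitably oriented, is homologous to $K_i$ in $N_i$. On $\partial N_i$, the class $\xi_i$ is dual to $\pm\ell_i$ and the other class vanishes.

The infinite cyclic cover of $\partial N_i$ is thus assembled from copies of $\partial N_i$ cut open along $\ell_i$. One copy is a 2-chain with boundary $\pm(x_i-1)\tilde\ell_i$, where $\tilde\ell_i$ is a lift of $\ell_i$. So the classes $y_i=[\tilde\ell_i]\in M$ satisfy
$$(x_i-1)y_i=0,$$
and their images generate $M/\mathfrak mM$.

The finitely generated module $M'=M/(Ry_1+Ry_2)$ satisfies $M'=\mathfrak mM'$. By Nakayama's lemma, some $u\in1+\mathfrak m$ kills $M'$. Then the nonzero element $(x_1-1)(x_2-1)u$ kills $M$. ∎

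By Proposition 6, the nonzero element $d=d(\Lambda)\in R$ depends, up to a unit, only on the isotopy class of $\Lambda$ in $\operatorname{int}V$.

Suppose $L=L_1\cdots L_k$ is a left factor of some member of the class, with exterior $E\subset V$. Choose $N$ admissible for that member and disjoint from $E$. The cover induced on $E$ is the one defining $\tau(L)$, since $m_1,m_2$ generate $H_1(E;\mathbb Z)$. By (6), (1) and Proposition 7,
$$d\doteq\tau(L)\cdot\det\mathcal C_N(E).$$
Thus $\tau(L)$ divides $d$ in $R$. By Lemma 1, $\nu(\tau(L))\le c$ for a constant $c$ depending only on $d$. By (3), $\nu(\tau(L))=\sum_i\nu(\tau(L_i))$, and each mixed $L_i$ contributes at least $1$. ∎

## 6. Proof of Theorem A and the Corollary

Let $E_k\subset D^2\times[0,\theta_k]$ be the exterior of the first $k$ blocks of the pinched stack, chosen with bottom $P$. It is a compact copy of $E(L_1\cdots L_k)$ disjoint from the stack.

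**Part (a).** Let $\Theta_j$ be the component of $\Theta$ containing $\alpha_j$. We first build the handlebody $V=B\cup T_1\cup T_2$, together with a map $\varphi:V\to S^3$ that is the inclusion on $B$ and a local homeomorphism on $\operatorname{int}V$.

If $\Theta_1\ne\Theta_2$, let $T_j$ be a thin tube around $f(\Theta_j\setminus\operatorname{int}\alpha_j)$, and let $\varphi$ be the inclusion.

If $\Theta_1=\Theta_2$, the part of this component outside $B$ consists of two arcs. Take disjoint thin tubes $T',T''$ around them. The path $f|(\Theta_j\setminus\operatorname{int}\alpha_j)$ passes through one tube, then through $B$, then through the other tube. Form $T_j$ from *new copies* of $T'$, $B$ and $T''$, glued along the two disks where this path passes from one piece to the next. Then $T_j$ is a ball, and we attach it to the original $B$ along its two remaining end disks. Let $\varphi$ send each copy to its original. The resulting $V$ is orientable because it immerses in $S^3$.

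In both cases $f|\Theta_j$ lifts to a map $\tilde f_j:\Theta_j\to\operatorname{int}V$. This lift follows the $j$-th pinched arc in $B$ and runs once through $T_j$. Both lifts miss every $E_k$.

Suppose $h_t$ realizes $f$ by isotopy. By compactness there is $\rho>0$ such that, for every $s\in\Theta_j$, the map $\varphi$ has a local inverse on the $\rho$-ball about $f(s)$ sending $f(s)$ to $\tilde f_j(s)$. These inverses vary continuously with $s$. Hence on some interval $[t_0,1]$ the homotopy $h_t|\Theta_j$ lifts to a homotopy $\tilde h^j_t$ in $\operatorname{int}V$ ending at $\tilde f_j$.

For $t<1$ each $\tilde h_t^j$ is injective, and the two images are disjoint. To see the latter, suppose $\tilde h^1_t(s)=\tilde h^2_t(s')$. Since $h_t$ is injective, $s=s'$ and $\Theta_1=\Theta_2$. Two lifts of a map of the circle that agree at one point agree everywhere. This is impossible, because the two lifts represent different classes in $H_1(V)$.

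We have obtained an isotopy of basic links $\Lambda_t$, $t_0\le t<1$. For each $k$, the link $\Lambda_t$ misses the compact set $E_k$ once $t$ is close enough to $1$. So every $L_1\cdots L_k$ is a left factor of a member of one isotopy class. This contradicts Theorem B.

**Part (b).** By restriction, we may assume $\Theta=\alpha_1\sqcup\alpha_2$. Replace $B$ by the shorter cylinder $D^2\times[\theta_1,3/2]$. This drops $L_1$ from the stack and puts the four endpoints of $f$ outside $B$. Redefine $P$ and the $E_k$ accordingly.

Close up the two arcs by disjoint smooth arcs $\beta_1,\beta_2$ outside $B$. Form $V\subset S^3$ as in the first case of (a). Choose a connected open neighborhood $O_j$ of $\beta_j$ whose closure lies in $\operatorname{int}T_j$.

Suppose $h_t=\Phi_t\circ h_0$ realizes $f$ by pseudo-isotopy. By uniform continuity we can take $t_0$ so close to $1$ that, for all $t\in[t_0,1]$:

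- $h_t(\Theta)\subset\operatorname{int}V$;
- $h_t(\partial\alpha_j)\subset O_j$;
- $\Phi_t\Phi_{t_0}^{-1}(O_j)\subset\operatorname{int}T_j$.

The compact set $h_{t_0}(\Theta)$ has dimension one, so its complement in any connected open subset of $S^3$ is dense and path connected. By concatenating paths in shrinking balls, we can therefore reach each of its points by a path that otherwise avoids it. Hence the two points of $h_{t_0}(\partial\alpha_j)$ are joined in $O_j$ by a path, and so by a topological arc, that otherwise misses $h_{t_0}(\Theta)$.

Adding these two arcs gives a basic link $\Lambda_{t_0}$. The links $\Lambda_t=\Phi_t\Phi_{t_0}^{-1}(\Lambda_{t_0})$, $t_0\le t<1$, form an isotopy in $\operatorname{int}V$. The added arcs stay in the interiors of the handles, and the rest of the link converges to $f$. So $\Lambda_t$ misses any given $E_k$ for $t$ close to $1$. This again contradicts Theorem B. ∎

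*Proof of the Corollary.* Take every $L_k$ to be the Whitehead string link. Close the pinched stack up in $\mathbb R^3$ to one circle or to two. By Lemma 4 and Theorem A(a), the resulting map is not realizable by isotopy.

Each strand of the Whitehead string link is unknotted. So, in each block, either one of the strands can be straightened by a homeomorphism fixing the boundary of the block. The diameters of the pinched blocks tend to zero, so these homeomorphisms combine to a homeomorphism of $\mathbb R^3$. Each pinched arc is therefore tame, and the map is a locally flat immersion with one double point.

For density, approximate the given map on a closed component by a smooth embedding. Inside an arbitrarily small ball, replace a short subarc by a path that runs through a small copy of $B$ twice, once along each pinched arc. By Theorem A(a), the restriction to this component is not realizable by isotopy. Hence neither is the whole map. ∎
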